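\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Extract}{\mathsf{Extract}}
\newcommand{\eps}{\varepsilon}

\title{Algorithmic PFR from random translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arunachalam, Dutt, Grewal, and Gupte recently showed that the subspace promised by the polynomial Freiman--Ruzsa (PFR) theorem can be found in time $\poly(n,K)$, from samples and membership queries to a set $A\subseteq\F_2^n$ with $|A+A|\le K|A|$. Their algorithm simulates the entropic proof of PFR. We give a short proof of their theorem that works with sets throughout and needs only the statement of PFR. The algorithm repeats one operation: take some random translates of the current set, and keep the points that are covered twice. The analysis rests on the pigeonhole principle and the concavity of the square root.
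\end{abstract}

\section{Introduction}

Marton conjectured that every subset of $\F_2^n$ with a small sumset is efficiently covered by cosets of a subspace~\cite{Ruz99}. Her conjecture is now a theorem of Gowers, Green, Manners, and Tao (GGMT).

\begin{theorem}[PFR~\cite{GGMT25}]\label{thm:pfr}
If $A\subseteq\F_2^n$ is nonempty and $|A+A|\le K|A|$, then $A$ is covered by at most $2K^{12}$ translates of some subspace $V$ with $|V|\le|A|$.
\end{theorem}

Applications in learning theory need a basis of $V$, and there $A$ is too large to list. One can only draw uniform elements of $A$ and ask whether a given point belongs to it. Arunachalam, Dutt, Grewal, and Gupte~\cite{ADGG26} found a polynomial-time algorithm in this model by working through the GGMT proof. This paper answers the following question.

\begin{center}
\emph{Is there a simple route from the statement of Theorem~\ref{thm:pfr} to an efficient algorithm?}
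\end{center}

\subsection{Main result}

We give such a route, and with it a new proof of the main theorem of~\cite{ADGG26}.

\begin{theorem}[Algorithmic PFR]\label{thm:main}
There is a randomized algorithm with the following guarantee. It receives $K\ge2$, $\delta\in(0,1)$, and a uniform sampler and a membership oracle for a nonempty set $A\subseteq\F_2^n$ with $|A+A|\le K|A|$. With probability at least $1-\delta$, it returns a basis of a subspace of size at most $|A|$, of which $K^{O(1)}$ translates cover $A$. Its running time, number of samples, and number of queries are $\poly(n,K,\log(1/\delta))$.\footnote{For $K<2$, run the algorithm with $K=2$. Some such convention is needed to read the bound $K^{O(1)}$: the set $\F_2^n\setminus\{0\}$ needs two translates, although its doubling constant tends to $1$.}
\end{theorem}

\paragraph{Prior work.}
The first algorithms for PFR~\cite{ACDG26,CBADG26} came from quantum algorithms for learning stabilizer states, and run in time polynomial in $n$ but exponential in $K$. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{ADGG26}. It takes from the GGMT argument an entropy decrement for five families of updates to a pair of random variables. It represents each variable by a sampler and a coin whose bias is proportional to the probability mass. These coins deteriorate, so every update is followed by a bucketing step, whose effect on both the entropy and the running time has to be controlled.

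\paragraph{Our approach.}
We keep a single set and apply a single operation to it. Every set that arises is a small Boolean formula in translates of $A$, so membership in it can be decided exactly. This removes the entropy calculus, the coins, the bucketing, and the recursive cost analysis. The decrement we need (Lemma~\ref{lem:step}) is proved from scratch, from two cited results: Theorem~\ref{thm:pfr} and the Balog--Szemer\'edi--Gowers theorem. Both are purely existential and enter only the analysis. In particular, we do not give a new proof of PFR itself. We also do not optimize exponents. Our final step makes the exponent of $n$ a large absolute constant, whereas in~\cite{ADGG26} it is small.

Several ideas are borrowed. The outline is that of~\cite{ADGG26}: make $O(\log\log K)$ random updates whose logarithmic costs decay geometrically, take the span of popular sums, and test the result by estimating two densities. Playing sums against intersections is central to~\cite{GGMT25} and appears earlier in Katz and Koester~\cite{KK10}. A square-root potential for a process that splits into two opposite outcomes comes from the analysis of polar codes~\cite{GX15,BGNRS22}, and PFR was used to prove a polarization statement in~\cite{ASSV24}. Our sampler is the Karp--Luby sampler for a union of sets~\cite{KLM89}. Guessing logarithmically many helpful points is in the spirit of Goldreich and Levin~\cite{GL89}.

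\subsection{Applications}

In~\cite{ADGG26}, Theorem~\ref{thm:main} is applied to the quadratic Goldreich--Levin problem, extended to approximately uniform samples, and then applied to quantum tomography. Those deductions use only its statement, so they can equally be based on the proof given here. We do not repeat them.

\section{Technical overview}

This section is informal and is not used in the proofs.

\paragraph{Two ways to differ from a coset.}
A set $S$ can differ from a coset $H$ by having points outside $H$, or by missing points of $H$. We measure these defects by
\[
a=\log\frac{|S|}{|S\cap H|},\qquad b=\log\frac{|H|}{|S\cap H|}.
\]
For $S=A$, PFR provides a coset with $a,b=O(\log K)$. We want to modify $S$ until some coset has $a,b=O(1)$.

\paragraph{One operation, two opposite effects.}
Draw $t_1,\dots,t_k$ from $S$, and keep the points that lie in at least two of the sets $S+t_i$. For $k=2$ this is an intersection, and $S$ shrinks. For large $k$ it resembles the set of popular sums, and $S$ grows. Suppose that a typical sum $z$ of two points of $B=S\cap H$ has $|S\cap(S+z)|\approx2^{-p}|S|$ and $|B\cap(B+z)|\approx2^{-q}|B|$. Counting shows that, up to lower-order terms, two choices of $k$ move the defects to at most
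\[
(a,b)+(q-p,\;q)\quad\text{for }k=2,
\qquad
(a,b)-(q-p,\;q)\quad\text{for }k=2^{p+2}.
\]
The moves are opposite. Since $\sqrt a+\sqrt b$ is strictly concave, one of them lowers it by a constant factor, unless $p$ is small.

\paragraph{Where PFR enters.}
If $p$ is small then so is $k$, and a few random translates of $S$ overlap much only if $S$ has large additive energy. So either the second move discards most points outside the coset, which lowers $a$, or the energy is large. In the latter case PFR says that $S$ is already much closer to some other coset.

\paragraph{Running the process.}
The algorithm knows neither $H$ nor $p$, so it guesses. When the defects are at most $R$, a step uses $2^{O(R)}$ translates and succeeds with probability $2^{-O(R)}$. The values of $R$ decrease geometrically from $O(\log K)$, so these losses multiply to $K^{O(1)}$. Once the defects are constant, we can afford to guess $O(\log n)$ points of $S\cap H$. They let us filter random sums so that the survivors span a subspace comparable to $H$.

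\section{Preliminaries}

\paragraph{Notation.}
All sets lie in $\F_2^n$, and $\log$ has base $2$. Samples from a set are uniform and independent. A \emph{coset} $H$ is a translate of a subspace, and we write $H_0=H+H$ for that subspace. We use Hoeffding's inequality: the mean of $m$ independent copies of a Bernoulli variable is more than $s$ from its expectation with probability at most $2\exp(-2ms^2)$.

\subsection{Additive combinatorics}

For a nonempty set $S$, put
\[
\rho_S(z)=\frac{|S\cap(S+z)|}{|S|}=\Pr_{t\in S}[z+t\in S].
\]
The sum of two samples from $S$ equals $z$ with probability $\rho_S(z)/|S|$.

\begin{fact}\label{fact:popular}
If $B$ is a nonempty subset of a coset $H$, then
$\Pr_{x,y\in B}\bigl[\rho_B(x+y)\ge|B|/(2|H|)\bigr]\ge1/2$.
\end{fact}
\begin{proof}
The sum lies in $H_0$, and each $z\in H_0$ violating the inequality has probability less than $1/(2|H|)$.
\end{proof}

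The \emph{additive energy} of $S$ is $E(S)=\sum_z|S\cap(S+z)|^2$. Define $\kappa(S)\ge0$ by $E(S)=2^{-\kappa(S)}|S|^3$, or equivalently by
\begin{equation}\label{eq:kappa}
\sum_z\rho_S(z)^2=2^{-\kappa(S)}|S|.
\end{equation}
By Cauchy--Schwarz, $|A+A|\le K|A|$ implies $\kappa(A)\le\log K$.

\begin{theorem}[Balog--Szemer\'edi--Gowers~\cite{BS94,Gow98}; see also~\cite{RS24}]\label{thm:bsg}
There is an absolute constant $C\ge1$ such that, if $S$ is nonempty, $D\ge2$, and $E(S)\ge|S|^3/D$, then some $X\subseteq S$ has $|X|\ge D^{-C}|S|$ and $|X+X|\le D^C|X|$.
\end{theorem}

\subsection{The potential}

For a set $S$ and a coset $H$ that meets it, define the nonnegative numbers
\[
a(S,H)=\log\frac{|S|}{|S\cap H|},\qquad b(S,H)=\log\frac{|H|}{|S\cap H|}.
\]
The \emph{potential} of a nonempty set $S$ is
\[
\Phi(S)=\min_H\Bigl(\sqrt{a(S,H)}+\sqrt{b(S,H)}\Bigr)^2,
\]
where $H$ ranges over all cosets meeting $S$. It is invariant under translating $S$, and a minimizing coset has $a+b\le\Phi(S)$. The two cited theorems are used only through the next statement.

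\begin{corollary}\label{cor:energy}
There is an absolute integer $C_0\ge1$ with $\Phi(S)\le C_0(1+\kappa(S))$ for every nonempty $S$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:bsg} with $D=2^{1+\kappa(S)}$, and then Theorem~\ref{thm:pfr} to $X$. One of the covering cosets $H$ has $|H|\le|S|$ and $|S\cap H|\ge|X|/(2D^{12C})\ge D^{-13C-1}|S|$. Hence $b(S,H)\le a(S,H)\le(13C+1)\log D$, and we may take $C_0=\lceil4(13C+1)\rceil$.
\end{proof}

\section{Driving down the potential}\label{sec:descent}

For a list $t_1,\dots,t_k$ with $k\ge2$ and with repetitions allowed, define
\[
S[t_1,\dots,t_k]=\{w:\ w+t_i\in S\text{ for at least two indices }i\}.
\]
For $k=1$, put $S[t_1]=S+t_1$. The random set $\Step(S,R)$ is obtained by choosing $k$ uniformly among the powers of two in $[1,2^{R+3}]$, sampling $t_1,\dots,t_k$ from $S$, and forming $S[t_1,\dots,t_k]$. The main result of this section is that one step makes progress.

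\begin{lemma}[Decrement]\label{lem:step}
There are absolute constants $c\in(0,1/2)$ and $R_*\ge3$ such that the following holds. If $R\ge R_*$ and $\Phi(S)\le R$, then with probability at least $2^{-3R}$ the set $S'=\Step(S,R)$ satisfies
\[
|S'|\ge2^{-2R}|S|\qquad\text{and}\qquad\Phi(S')\le(1-c)R.
\]
\end{lemma}

We prove the lemma in Sections~\ref{sec:moves} and~\ref{sec:concavity}, and iterate it in Section~\ref{sec:iterate}.

\subsection{Two opposite moves}\label{sec:moves}

\begin{claim}\label{clm:moves}
Let $H$ be a coset meeting $S$, write $a=a(S,H)$ and $b=b(S,H)$, and suppose $a+b\le R$. Put $\lambda=11+2\log(R+2)$. There are integers $p,q\in[0,R+1]$ such that, with $g=\max\{0,\kappa(S)-p\}$, the set $S'=S[t_1,\dots,t_k]$ formed from $k$ samples of $S$ behaves as follows.
\begin{enumerate}
\item[(i)] If $k=2$, then with probability at least $2^{-2R}/(2(R+2)^2)$,
\[
a(S',H_0)\le a+\lambda+(q-p),\qquad b(S',H_0)\le b+\lambda+q.
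\]
\item[(ii)] If $k=2^{p+2}$, then with probability at least $1/10$,
\[
a(S',H_0)\le a+\lambda-(q-p)-g,\qquad b(S',H_0)\le b+\lambda-q.
\]
\end{enumerate}
Both events can be taken to include that $S'$ meets $H_0$ and that $|S'|\ge2^{-R-\lambda}|S|$.
\end{claim}

\begin{proof}
Let $B=S\cap H$, and let $z$ be the sum of two samples from $B$. By Fact~\ref{fact:popular}, with probability at least $1/2$ we have $\rho_B(z)\ge2^{-b-1}$, and hence $\rho_S(z)\ge2^{-a}\rho_B(z)\ge2^{-R-1}$. The range $[2^{-R-1},1]$ is covered by at most $R+2$ dyadic intervals. So by pigeonhole there are integers $p,q\in[0,R+1]$ for which
\[
Z=\{z\in H_0:\ 2^{-p-1}<\rho_S(z)\le2^{-p},\ \ 2^{-q-1}<\rho_B(z)\le2^{-q}\}
\]
satisfies $\Pr_{x,y\in B}[x+y\in Z]\ge1/(2(R+2)^2)$. Each point of $Z$ contributes at most $2^{-q}/|B|$ to this probability, so
\begin{equation}\label{eq:Z}
|Z|\ge\frac{2^q|B|}{2(R+2)^2}.
\end{equation}

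(i) With probability at least $2^{-2a}/(2(R+2)^2)$, both samples lie in $B$ and $t_1+t_2\in Z$. In that case $S'=(S+t_1)\cap(S+t_2)$ and $S'\cap H_0=(B+t_1)\cap(B+t_2)$. The definition of $Z$ gives
\[
2^{-p-1}|S|<|S'|\le2^{-p}|S|,\qquad|S'\cap H_0|>2^{-q-1}|B|,
\]
and the stated bounds follow.

(ii) A point $w$ lies in each $S+t_i$ independently with probability $\rho_S(w)$. If $w\in Z$, then each half of the list, having $2^{p+1}$ entries, covers $w$ with probability at least $1-1/e$. Thus $\E|S'\cap Z|\ge(1-1/e)^2|Z|\ge|Z|/3$. Since $|S'\cap Z|\le|Z|$, we have $|S'\cap Z|\ge|Z|/6$ with probability at least $1/5$.

For the size of $S'$ we have two bounds. First, $|S'|\le k|S|$. Second, $\Pr[w\in S']\le k^2\rho_S(w)^2$ for every $w$. Summing over $w$ and using~\eqref{eq:kappa}, we get
\[
\E|S'|\le\min\{k,\;k^22^{-\kappa(S)}\}\,|S|\le16\cdot2^{p-g}|S|.
\]
By Markov's inequality, $|S'|$ exceeds ten times this bound with probability at most $1/10$. Together with~\eqref{eq:Z}, this shows that with probability at least $1/5-1/10$,
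\[
|S'|\le160\cdot2^{p-g}|S|,\qquad|S'\cap H_0|\ge\frac{2^q|B|}{12(R+2)^2}.
\]
The stated bounds follow, because $160\cdot12(R+2)^2\le2^\lambda$ and $|B|\ge2^{-R}|S|$.
\end{proof}

\subsection{One of the moves makes progress}\label{sec:concavity}

\begin{claim}\label{clm:sqrt}
If $0<x\le2R$, $g\ge0$, and both $u=x+s$ and $v=x-s-g$ are nonnegative, then
\[
\sqrt u+\sqrt v\le2\sqrt x-\frac1{3\sqrt R}\Bigl(g+\frac{s^2}{12R}\Bigr).
\]
\end{claim}
\begin{proof}
Expanding the squares verifies the identity
\[
2\sqrt x\,\bigl(2\sqrt x-\sqrt u-\sqrt v\bigr)=g+(\sqrt u-\sqrt x)^2+(\sqrt v-\sqrt x)^2.
\]
Since $u\le2x$, we have $(\sqrt u-\sqrt x)^2=s^2/(\sqrt u+\sqrt x)^2\ge s^2/(6x)\ge s^2/(12R)$. Now divide by $2\sqrt x\le3\sqrt R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $\gamma=1/(4C_0)$ and $c=\gamma^2/1000$. We take $R_*$ to be an integer large enough for the estimates below. Each allowed value of $k$ is chosen with probability at least $1/(R+4)$.

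If $\Phi(S)\le R/2$, then $k=1$ works, since it only translates $S$. Otherwise Corollary~\ref{cor:energy} gives $\kappa(S)\ge R/(2C_0)-1\ge\gamma R$. Apply Claim~\ref{clm:moves} to a coset attaining $\Phi(S)$, and note that $\lambda\le R$. Write $\bar a=a+\lambda$ and $\bar b=b+\lambda$. In events (i) and (ii), $\sqrt{\Phi(S')}$ is at most
\[
F_1=\sqrt{\bar a+(q-p)}+\sqrt{\bar b+q}
\qquad\text{and}\qquad
F_2=\sqrt{\bar a-(q-p)-g}+\sqrt{\bar b-q},
\]
respectively. All four radicands are nonnegative, since both events can occur and the defects are nonnegative. Apply Claim~\ref{clm:sqrt} once with $x=\bar a$ and once with $x=\bar b$, and use $(q-p)^2+q^2\ge p^2/2$:
\[
F_1+F_2\le2\sqrt{\bar a}+2\sqrt{\bar b}-\frac1{3\sqrt R}\Bigl(g+\frac{p^2}{24R}\Bigr).
\]
We have $g+p\ge\kappa(S)\ge\gamma R$, so one of $g,p$ is at least $\gamma R/2$. Either way, $g+p^2/(24R)\ge\gamma^2R/96$. Also $\sqrt{\bar a}+\sqrt{\bar b}\le\sqrt R+2\sqrt\lambda$. Since $\lambda=O(\log R)$, it follows that
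\[
\min\{F_1,F_2\}\le\Bigl(1-\frac{\gamma^2}{576}\Bigr)\sqrt R+2\sqrt\lambda\le(1-c)\sqrt R .
\]
Hence one of the two events forces $\Phi(S')\le(1-c)R$ and $|S'|\ge2^{-2R}|S|$. The step chooses the corresponding $k$, and that event occurs, with probability at least $2^{-2R}/(2(R+4)^3)\ge2^{-3R}$.
\end{proof}

\subsection{Iterating the step}\label{sec:iterate}

Let $A$ and $K$ be as in Theorem~\ref{thm:main}. Put $R_0=\lceil C_0(1+\log K)\rceil$ and $R_{j+1}=(1-c)R_j$, and let $J\ge0$ be the first index with $R_J\le R_*$. Then $\sum_jR_j\le R_0/c$, so
\[
M:=2^{\lceil R_0/c\rceil}\quad\text{satisfies}\quad\prod_{j<J}2^{R_j}\le M=K^{O(1)}.
\]
Define $S_0=A$ and $S_{j+1}=\Step(S_j,R_j)$ for $j<J$, stopping if a set is empty. By Corollary~\ref{cor:energy}, $\Phi(S_0)\le R_0$. Applying Lemma~\ref{lem:step} at each step shows that, with probability at least $M^{-3}$,
\begin{equation}\label{eq:good}
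\Phi(S_J)\le R_*\qquad\text{and}\qquad|S_j|\ge|A|/M^2\ \text{ for all }j\le J.
\end{equation}

The algorithm stores only the lists sampled at each step. Let $U_0=(0)$, and let $U_{j+1}$ list all sums $u+t$, with multiplicity, where $u$ is in $U_j$ and $t$ is in the list that defines $S_{j+1}$. Its length satisfies $|U_{j+1}|\le2^{R_j+3}|U_j|\le2^{2R_j}|U_j|$, so always $|U_j|\le M^2$.

\begin{lemma}[Access]\label{lem:access}
We have $S_j\subseteq A+U_j$, and membership in $S_j$ can be decided in time $\poly(n,K)$. There is also a $\poly(n,K)$-time \emph{attempt} that succeeds with probability $|S_j|/(|A||U_j|)$ and, when it succeeds, returns a uniform element of $S_j$.
\end{lemma}
\begin{proof}
Whether $w\in S_{j+1}$ is read off from the bits $\mathbf 1_{S_j}(w+t_i)$, and it requires one of them to be $1$. By induction, whether $w\in S_j$ is read off from the bits $\mathbf 1_A(w+u)$ with $u$ in $U_j$, and it requires one of those to be $1$. This proves the first sentence.

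For an attempt, write $U_j=(u_1,u_2,\dots)$, sample $x\in A$ and a uniform index $i$, and put $w=x+u_i$. Return $w$ if $w\in S_j$ and $i$ is the first index with $w+u_i\in A$. Each $w\in S_j$ is returned for exactly one pair $(x,i)$.
\end{proof}

\section{Extracting a PFR subspace}

We now turn a set of constant potential into a subspace, and then show how to test that subspace against $A$.

\subsection{Finding a candidate}

Fix
\[
\theta=2^{-R_*},\qquad N=16n/\theta^2,\qquad\ell=\lceil32\theta^{-2}\ln(8N)\rceil,\qquad C_1=2^{8/\theta^2}/\theta .
\]
Here $\theta$ and $C_1$ are absolute constants, and $\ell=O(\log(2n))$.

\begin{algo}[$\Extract(S)$]\label{alg:extract}
Sample $t_1,\dots,t_\ell$ from $S$. Let each of $w_1,\dots,w_N$ be the sum of two fresh samples from $S$. Keep $w_i$ if $w_i+t_j\in S$ for at least $\theta\ell/4$ indices $j$. Return a basis of the span $V$ of the kept vectors.
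\end{algo}

\begin{lemma}\label{lem:extract}
Suppose $\Phi(S)\le R_*$. With probability at least $\theta^\ell/2=(2n)^{-O(1)}$, the output of $\Extract(S)$ satisfies $|V|\le C_1|S|$, and some coset of $V$ contains at least $|S|/C_1$ points of $S$.
\end{lemma}
\begin{proof}
Let $H$ attain $\Phi(S)$ and put $B=S\cap H$, so that $|B|\ge\theta|S|$ and $|B|\ge\theta|H|$. With probability at least $\theta^\ell$, every $t_j$ lies in $B$. Condition on this, so that the $t_j$ are independent samples from $B$. Put
\[
\sigma(w)=\Pr_{t\in B}[w+t\in S],\qquad P=\{w:\sigma(w)\ge\theta/2\}.
\]
By Hoeffding's inequality, except with probability $2N\exp(-\ell\theta^2/32)\le1/4$, the fraction of indices $j$ with $w_i+t_j\in S$ is within $\theta/8$ of $\sigma(w_i)$ for every $i$. On this event, every $w_i\in P$ is kept, and every kept $w_i$ has $\sigma(w_i)\ge\theta/8$.

\emph{The span is small.} If $\sigma(w)\ge\theta/8$, then the coset $w+H$ contains at least $\theta|B|/8\ge\theta^2|S|/8$ points of $S$. At most $8/\theta^2$ cosets of $H_0$ can contain so many. Hence the kept vectors lie in at most $8/\theta^2$ cosets of $H_0$, and $|V|\le2^{8/\theta^2}|H|\le C_1|S|$.

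\emph{The span captures many sums.} Let $\mu$ be the law of each $w_i$. Since $\sigma\ge\rho_B$, Fact~\ref{fact:popular} gives $\mu(P)\ge\theta^2/2$. Let $W$ be the span of those $w_i$ that lie in $P$, so that $W\subseteq V$ on the event above. Imagine drawing one more vector $w_{N+1}$ from $\mu$. Among the $N+1$ vectors, those that lie in $P$ but outside the span of the other vectors in $P$ are linearly independent, so there are at most $n$ of them. By symmetry,
\[
\E\,\mu(P\setminus W)=\Pr[w_{N+1}\in P\setminus W]\le\frac n{N+1}\le\frac{\theta^2}{16}.
\]
By Markov's inequality, $\mu(P\setminus W)\le\theta^2/4$ except with probability $1/4$.

Both events hold with conditional probability at least $1/2$, and then $\mu(V)\ge\theta^2/4\ge1/C_1$. Since $\mu(V)=\E_{x\in S}|S\cap(x+V)|/|S|$, some coset of $V$ is as required.
\end{proof}

\subsection{Testing a candidate}

For a subspace $V$, define
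\[
\alpha(V)=\Pr_{x,y\in A}[x+y\in V],\qquad\beta(V)=\Pr_{x\in A,\;v\in V}[x+v\in A].
\]
Both can be estimated by sampling. They count the same pairs, so $\beta(V)=\alpha(V)|A|/|V|$. Call $V$ \emph{$\eps$-good} if $\alpha(V)\ge\eps$ and $\beta(V)\ge\eps$.

\begin{lemma}\label{lem:test}
Suppose $|A+A|\le K|A|$, and let $0<\eta,\eps\le1$.
\begin{enumerate}
\item[(i)] If $|V|\le|A|/\eta$ and some coset of $V$ contains at least $\eta|A|$ points of $A$, then $V$ is $\eta^3$-good.
\item[(ii)] Suppose $V$ is $\eps$-good. Delete $\lceil\log(1/\eps)\rceil$ vectors from a basis of $V$, or all of them if there are fewer, and let $V'$ be the span of the rest. Then $|V'|\le|A|$, and $A$ is covered by at most $2K/\eps^2$ translates of $V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\alpha(V)\ge\eta^2$, and so $\beta(V)\ge\eta^3$.

(ii) We have $|V|=\alpha(V)|A|/\beta(V)\le|A|/\eps$, so $|V'|\le|A|$. The covering is Ruzsa's argument~\cite{Ruz99}. Since $\alpha(V)\ge\eps$, some coset of $V$ meets $A$ in a set $B$ with $|B|\ge\eps|A|$. Let $X\subseteq A$ be maximal such that the sets $x+B$, $x\in X$, are disjoint. They lie in $A+A$, so $|X|\le K/\eps$. Maximality gives $A\subseteq X+B+B\subseteq X+V$. Finally, $V$ is a union of at most $2/\eps$ translates of $V'$.
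\end{proof}

\section{Proof of main theorem}

Let $Q=JM^2+\ell+2N$, which bounds the number of samples from the sets $S_j$ needed to build $S_J$ and to run $\Extract(S_J)$. Set
\[
\eta=\frac1{C_1M^4},\qquad\eps=\eta^3,\qquad\pi=\frac{\theta^\ell}{2M^3},\qquad
L=\Bigl\lceil M^4\ln\frac{2Q}\pi\Bigr\rceil,\qquad T=\Bigl\lceil\frac2\pi\ln\frac2\delta\Bigr\rceil .
\]
Then $1/\eps=K^{O(1)}$, while $Q$, $1/\pi$, and $L$ are at most $\poly(n,K)$.

\begin{algo}[Algorithmic PFR]\label{alg:main}
Run up to $T$ independent trials of the following form, and report failure if none returns.
\begin{enumerate}
\item Build $S_0,\dots,S_J$ as in Section~\ref{sec:iterate}, and let $V=\Extract(S_J)$. Obtain each sample from $S_j$ by repeating the attempt of Lemma~\ref{lem:access}. If $L$ attempts in a row fail, abandon the trial.
\item Estimate $\alpha(V)$ and $\beta(V)$, each from $\lceil8\eps^{-2}\ln(8T/\delta)\rceil$ fresh experiments.
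\item If both estimates are at least $3\eps/4$, delete $\lceil\log(2/\eps)\rceil$ vectors from the basis of $V$ (or all, if there are fewer) and return the rest.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:access} and the choice of parameters, every execution uses $\poly(n,K,\log(1/\delta))$ time, samples, and queries.

Consider one trial, first without the limit on attempts, so that all samples are exactly uniform. With probability at least $\pi$, both~\eqref{eq:good} and the conclusion of Lemma~\ref{lem:extract} for $S_J$ hold. Call the trial \emph{successful} in this case. Since $S_J\subseteq A+U_J$ and $|U_J|\le M^2$, a successful trial has
\[
|V|\le C_1|S_J|\le C_1M^2|A|\le|A|/\eta .
\]
Also, some coset of $V$ contains at least $|S_J|/C_1\ge|A|/(C_1M^2)$ points of $A+U_J$. It therefore contains at least $\eta|A|$ points of a single translate $A+u$. Shifting this coset by $u$ and applying Lemma~\ref{lem:test}(i), we see that $V$ is $\eps$-good.

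Now restore the limit. An attempt on a set with $|S_j|\ge|A|/M^2$ succeeds with probability at least $M^{-4}$. So the probability that some request to such a set needs more than $L$ attempts is at most $Q(1-M^{-4})^L\le\pi/2$. In a successful trial, every request is to such a set. Hence each actual trial produces an $\eps$-good subspace with probability at least $\pi/2$.

For the analysis, let all $T$ trials run. Except with probability $(1-\pi/2)^T\le\delta/2$, one of them produces an $\eps$-good subspace. By Hoeffding's inequality and a union bound, except with probability $\delta/2$, all of the at most $2T$ estimates are accurate to within $\eps/4$. When both events hold, some candidate passes the test, and every candidate that passes is $(\eps/2)$-good. By Lemma~\ref{lem:test}(ii), the output then spans a subspace of size at most $|A|$, and at most $8K/\eps^2=K^{O(1)}$ of its translates cover $A$.
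\end{proof}

\begin{thebibliography}{CBADG26}

\bibitem[ACDG26]{ACDG26}
S.~Arunachalam, D.~Castro-Silva, A.~Dutt, and T.~Gur.
Classical and quantum polynomial Freiman--Ruzsa algorithms.
In \emph{ITCS 2026}, LIPIcs 362, article 11, 2026.

\bibitem[ADGG26]{ADGG26}
S.~Arunachalam, A.~Dutt, S.~Grewal, and A.~Gupte.
Marton's conjecture in polynomial time.
arXiv:2609.20771, 2026.

\bibitem[ASSV24]{ASSV24}
E.~Abbe, C.~Sandon, V.~Shashkov, and M.~Viazovska.
Polynomial Freiman--Ruzsa, Reed--Muller codes and Shannon capacity.
arXiv:2411.13493, 2024.

\bibitem[BGNRS22]{BGNRS22}
J.~B{\l}asiok, V.~Guruswami, P.~Nakkiran, A.~Rudra, and M.~Sudan.
General strong polarization.
\emph{Journal of the ACM}, 69(2), 2022. arXiv:1802.02718.

\bibitem[BS94]{BS94}
A.~Balog and E.~Szemer\'edi.
A statistical theorem of set addition.
\emph{Combinatorica}, 14:263--268, 1994.

\bibitem[CBADG26]{CBADG26}
D.~Castro-Silva, J.~Bri\"et, S.~Arunachalam, A.~Dutt, and T.~Gur.
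An algorithmic polynomial Freiman--Ruzsa theorem.
arXiv:2604.04547, 2026.

\bibitem[GGMT25]{GGMT25}
W.~T.~Gowers, B.~Green, F.~Manners, and T.~Tao.
On a conjecture of Marton.
\emph{Annals of Mathematics}, 201(2):515--549, 2025.

\bibitem[GL89]{GL89}
O.~Goldreich and L.~A.~Levin.
A hard-core predicate for all one-way functions.
In \emph{STOC 1989}, pages 25--32, 1989.

\bibitem[Gow98]{Gow98}
W.~T.~Gowers.
A new proof of Szemer\'edi's theorem for arithmetic progressions of length four.
\emph{Geometric and Functional Analysis}, 8:529--551, 1998.

\bibitem[GX15]{GX15}
V.~Guruswami and P.~Xia.
Polar codes: speed of polarization and polynomial gap to capacity.
\emph{IEEE Transactions on Information Theory}, 61(1):3--16, 2015. arXiv:1304.4321.

\bibitem[KK10]{KK10}
N.~H.~Katz and P.~Koester.
On additive doubling and energy.
\emph{SIAM Journal on Discrete Mathematics}, 24(4):1684--1693, 2010. arXiv:0802.4371.

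\bibitem[KLM89]{KLM89}
R.~M.~Karp, M.~Luby, and N.~Madras.
Monte-Carlo approximation algorithms for enumeration problems.
\emph{Journal of Algorithms}, 10(3):429--448, 1989.

\bibitem[RS24]{RS24}
C.~Reiher and T.~Schoen.
Note on the theorem of Balog, Szemer\'edi, and Gowers.
\emph{Combinatorica}, 44, 2024. arXiv:2308.10245.

\bibitem[Ruz99]{Ruz99}
I.~Z.~Ruzsa.
An analog of Freiman's theorem in groups.
\emph{Ast\'erisque}, 258:323--326, 1999.

\end{thebibliography}

\end{document}
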